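\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Nor}{\operatorname{Nor}}

\title{Natural dualities, stabilisers and finite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which finite semigroups are inherently nondualisable and which admit a natural duality. Up to left--right symmetry, a finite semigroup embeds in a dualisable one precisely when it satisfies two identities and one quasi-identity, its subgroups have abelian Sylow subgroups, and the point stabilisers in its finite powers obey an intersection condition. One further condition characterises dualisability, and both properties are decidable. This settles three problems of Jackson. In particular, there is a four-element dualisable semigroup generating a residually large variety, and a seven-element Clifford semigroup that is nondualisable but not inherently so.
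\end{abstract}
\maketitle

\section{Introduction}

A finite algebra $M$ is \emph{dualisable} if the quasivariety $\ISP(M)$ admits a natural duality based on $M$, in the sense of Clark and Davey \cite{CD}. It is \emph{inherently nondualisable} (IND) if it belongs to $\ISP(N)$ for no dualisable finite algebra $N$. We study these two properties for semigroups.

The answer is known for groups and for bands. Call a finite group an \emph{A-group} if its Sylow subgroups are abelian; solubility is not assumed. A-groups are dualisable by Nickodemus \cite{Nic} and Kearnes and Szendrei \cite{KS}, and the argument of Quackenbush and Szab\'o \cite{QS} shows that all other finite groups are IND. Normal bands are dualisable by Al Dhamri \cite{AlD}, and all other finite bands are IND by Jackson \cite{J03}. Certain Clifford semigroups and rectangular groups are also known to be dualisable \cite{AlDthesis,DK}.

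The strongest general result is due to Jackson \cite{J15}: a finite semigroup is IND whenever its variety contains a proper $3$-nilpotent semigroup. That article closes with three problems directed towards a classification. Which finite Clifford semigroups are dualisable? Is every finite semigroup that generates a residually large variety IND? Can a finite semigroup be nondualisable without being IND?

Here we carry out the classification. Write $x^\omega$ for the idempotent power of $x$, and consider the laws
\begin{gather}
xy\approx xy^{\omega+1},\tag{L1}\label{L1}\\
xy^\omega zt\approx xzy^\omega t,\tag{L2}\label{L2}\\
xy^\omega\approx xz^\omega\ \rightarrow\ xty^\omega\approx xtz^\omega.\tag{L3}\label{L3}
\end{gather}
Call a subgroup $U$ of an A-group $G$ \emph{balanced} if
\[
U[V,T_1]\cap U[V,T_2]=U\bigl([V,T_1]\cap[V,T_2]\bigr)
\]
whenever $V\le G$ has prime power order and $T_1,T_2\le G$ normalise $V$ and each other. A finite semigroup $M$ is \emph{right admissible} if
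\begin{itemize}
\item $M$ satisfies \eqref{L1}--\eqref{L3},
\item every subgroup of $M$ is an A-group, and
\item for every $k$, every subgroup $G$ of $M^k$ and every $b\in M^k$ with $b1_G=b$, the stabiliser $\St_G(b)=\{g\in G\mid bg=b\}$ is balanced in $G$.
\end{itemize}

Our main results are Theorem \ref{thm:IND}, which states that \emph{a finite semigroup is IND if and only if neither it nor its opposite is right admissible}, and Theorem \ref{thm:dual}, which states that \emph{a right admissible semigroup is dualisable if and only if it is linearisable}. Linearisability, defined in Section \ref{sec:dual}, asks that certain abelian sections of subgroups be detected by homomorphisms with commutative image. It was suggested by the split centraliser condition of Kearnes and Szendrei \cite{KS}, which is sufficient for the dualisability of algebras with a parallelogram term. Although both of our conditions refer to all finite powers of $M$, they can be decided (Corollary \ref{cor:decide}).

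When all subgroups are abelian, the classification reduces to the three laws (Corollary \ref{cor:abelian}). Jackson's problems are answered by Corollary \ref{cor:clifford}, Theorem \ref{thm:RL} and Theorem \ref{thm:G1}. Outside of semigroups, dualisable algebras generating residually large varieties were found by Davey, Pitkethly and Willard \cite{DPW}, and nondualisable algebras that are not IND by Clark, Davey and Pitkethly \cite{CDP}.

\section{Tools for duality and nondualisability}

Let $M$ be a finite semigroup and $A\in\ISP(M)$. A map $\alpha\colon\hom(A,M)\to M$ is an \emph{evaluation} if there is $a\in A$ with $\alpha(h)=h(a)$ for all $h$. It is \emph{$k$-local} if it agrees with some evaluation on each set of at most $k$ homomorphisms. For $h=(h_1,\dots,h_r)\colon A\to M^r$ we put
\[
\alpha(h)=(\alpha(h_1),\dots,\alpha(h_r)),\qquad F_h=\{a\in A\mid h(a)=\alpha(h)\}.
\]
The following is the Duality Compactness Theorem of Willard and Z\'adori \cite[2.2.11]{CD}, applied to the alter ego consisting of all compatible relations of arity at most $k$.

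\begin{theorem}\label{thm:compact}
Suppose that there is $k$ such that, for every finite $A\in\ISP(M)$, every $k$-local map is an evaluation. Then $M$ is dualised by an alter ego of finite type.
\end{theorem}

For negative results we use the ghost element method; see \cite[\S10.5]{CD} and \cite{DILM}.

\begin{lemma}\label{lem:ghost}
Let $A\le M^I$ and let $A_0\subseteq A$ be infinite. Suppose that at each coordinate all but finitely many members of $A_0$ take the same value, and that the tuple of these values, the \emph{ghost}, is not in $A$.
\begin{enumerate}
\item If there is $n$ such that the kernel of each homomorphism $A\to M$ has only one class on $A_0$ with more than $n$ elements, then $M$ is nondualisable.
\item If there is a function $u$ such that, for all $n$, each congruence on $A$ of index at most $n$ has only one class on $A_0$ with more than $u(n)$ elements, then $M$ is IND.
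\end{enumerate}
\end{lemma}

We also need Jackson's projective plane construction and its consequences. Fix an infinite projective plane with point set $\mathsf P$, and a further point $\infty$.

\begin{theorem}[{\cite[Theorem 3.1]{J15}}]\label{thm:plane}
Suppose that $\mathsf{ac}=\mathsf e$ and $\mathsf{ad}=\mathsf{bc}=\mathsf{bd}=\mathsf f$ in $M$. For each line $L$ form two elements of $M^{\mathsf P\cup\{\infty\}}$. The first is $\mathsf a$ on $L\cup\{\infty\}$ and $\mathsf b$ elsewhere, and the second is $\mathsf c$ on $L\cup\{\infty\}$ and $\mathsf d$ elsewhere. If these elements do not generate the ghost that is $\mathsf e$ at $\infty$ and $\mathsf f$ elsewhere, then $M$ is IND.
\end{theorem}

\begin{theorem}[{\cite[Theorems 5.1, 6.1, 7.1 and 8.1]{J15}}]\label{thm:known}
Let $S$ be a finite semigroup that is not IND. Then every $3$-nilpotent semigroup in the variety of $S$ is null, every subgroup of $S$ is an A-group, and every completely simple subsemigroup of $S$ is a rectangular group. Moreover, $S$ does not contain a two-element left zero or right zero semigroup with an identity adjoined.
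\end{theorem}

\section{Semigroup theoretic preliminaries}

We follow Howie \cite{How} for basic semigroup theory. Put $\rho(x)=x^{\omega+1}$, and call $x$ a \emph{group element} if $x=\rho(x)$. The maximal subgroup at an idempotent $f$ is $H_f$. Throughout this section, semigroups are finite and satisfy \eqref{L1} and \eqref{L2}. Law \eqref{L2} says that an idempotent factor in the interior of a product may be moved to any other interior position, and we use this without comment.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The regular elements of $A$ are its group elements. They form a right ideal containing $xux$ for all $x\in A$ and $u\in A^1$. This part needs only \eqref{L1}.
\item The idempotents of $A$ form a normal band. If $e$ is idempotent, then $eAe$ is a Clifford monoid. The maps $x\mapsto exe$, $x\mapsto x^\omega$ and $\rho$ are endomorphisms.
\end{enumerate}
\end{lemma}
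\begin{proof}
(1) If $v=ev$ with $e$ idempotent, then $v=ev^{\omega+1}=v^{\omega+1}$. The elements of this form make up a right ideal. It contains all regular elements, and also $xux=x(ux)^{\omega+1}=(xu)^{\omega+1}x$.

(2) Everything except the statements on $x^\omega$ and $\rho$ is immediate from (1) and \eqref{L2}. Put $w=(xy)^\omega$ and $e=x^\omega y^\omega$. The two laws give $x^\omega w=w=wy^\omega$, and hence $w=ewe$. As $exe$ and $eye$ are units of $eAe$, we have $ewe=e$. Thus $(xy)^\omega=x^\omega y^\omega$, and $\rho(xy)=x^\omega y^\omega xy=\rho(x)\rho(y)$.
\end{proof}

If $b$ is regular and $b1_G=b$, then $\St_G(b)$ is the kernel of the homomorphism $g\mapsto b^\omega g$. So \emph{stabilisers of regular elements are normal}.

A \emph{filter} is a set $\Phi\subseteq A$, possibly empty, such that $xy\in\Phi$ if and only if $x,y\in\Phi$. The least filter containing an idempotent $e$ is
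\[
\Phi_e=\{y\mid ey^\omega e=e\}=\{y\mid eye\in H_e\}.
\]
Every nonempty filter has this form, with $e$ in its minimum ideal. A \emph{cone} is a set $X$ of nonregular elements for which there is a filter $\Phi$ with
\[
xy\in X\iff x\in X\text{ and }y\in\Phi.
\]
Then $X\cap\Phi=\varnothing$, since squares are regular. Intersections of cones are cones, as are preimages of cones under homomorphisms.

A \emph{base} of $A$ is a pair $(b,f)$ such that $f$ is idempotent, $f$ is the one and only idempotent $e\in fAf$ with $be=b$, and either $b=f$ or $b$ is nonregular. Write $AA$ for the set of products in $A$. By \eqref{L1}, every nonregular $b\in AA$ occurs in a base.

\begin{lemma}\label{lem:cone}
If $b$ is nonregular, then $X_b=\{x\mid b\in xA^1\}$ is a cone. If $(b,f)$ is a base, then its filter is $\Phi_f$ and $X_b=\{x\mid xf\in bH_f\}$.
\end{lemma}
\begin{proof}
If $b\notin AA$, then $X_b=\{b\}$ is a cone with empty filter. Otherwise let $(b,f)$ be a base and put $X=\{x\mid xf\in bH_f\}$. As $xyf=xf\cdot fyf$, for $y\in\Phi_f$ we have $xy\in X$ if and only if $x\in X$. If $xyf=bg$ with $g\in H_f$, then $b=xyg^{-1}$ is fixed by $fy^\omega f$, so $y\in\Phi_f$. It follows that $X=X_b$, and its elements are nonregular by Lemma \ref{lem:basic}(1).
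\end{proof}

Cones allow us to construct homomorphisms.

\begin{lemma}\label{lem:glue}
Let $X$ be a cone of $A$ with filter $\Phi$, and let $\sigma\colon A\to C$ be a homomorphism with regular values. Suppose that $\xi\colon X\to C$ satisfies, for all $x\in X$,
\[
\rho\xi(x)=\sigma(x),\qquad \xi(xy)=\xi(x)\sigma(y)\ \ (y\in\Phi),\qquad \xi(x)\sigma(y)\text{ is regular}\ \ (y\notin\Phi).
\]
Then the map that is $\xi$ on $X$ and $\sigma$ elsewhere is a homomorphism.
\end{lemma}
\begin{proof}
Call the map $h$. By \eqref{L1}, $h(x)h(y)=h(x)\sigma(y)$. This is $h(xy)$ if $x\notin X$ or $y\in\Phi$. In the remaining case it is regular, so it equals its image $\sigma(xy)=h(xy)$ under $\rho$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $(b,f)$ be a base of $A$. Let $\varphi\colon A\to C$ and $\psi\colon fAf\to C$ be homomorphisms that agree at $f$ and at $fb$, and suppose that $\varphi(b)\psi(u)=\varphi(b)$ for all $u\in\St_{H_f}(b)$. Then there is a homomorphism $\tilde\varphi\colon A\to C$ with $\tilde\varphi(bg)=\varphi(b)\psi(g)$ for all $g\in H_f$.
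\end{lemma}
\begin{proof}
If $b=f$, take $\tilde\varphi(x)=\psi(fxf)$. Otherwise apply Lemma \ref{lem:glue} to $X_b$, with $\xi(x)=\varphi(b)\psi(g)$ when $xf=bg$, and with the homomorphism
\[
\sigma(y)=\begin{cases}\varphi(y)^\omega\psi(fyf)&\text{if }y\in\Phi_f,\\
\varphi(y)^\omega\psi(fyf\cdot fb^\omega)&\text{otherwise.}\end{cases}
\]
The assumption on the stabiliser makes $\xi$ well defined. If $xf=bg$, then $x^\omega f=b^\omega$, so $\rho\xi(x)$ and $\sigma(x)$ both equal $\varphi(b)^\omega\psi(fbg)$. For $y\in\Phi_f$ we have $\xi(x)\sigma(y)=\varphi(b)\psi(g)\psi(fyf)=\xi(xy)$. For $y\notin\Phi_f$ this product begins and ends with $\varphi(b)$, because $\psi(fb^\omega)=\varphi(fb^\omega)$, and so it is regular.
\end{proof}

\section{Balanced subgroups and intersections of cosets}

We write $N'$ for the derived subgroup of $N$, and $\Nor_N(P)$ for the normaliser of $P$ in $N$.

\begin{lemma}\label{lem:A}
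Let $G$ be an A-group.
\begin{enumerate}
\item If $T\le G$ normalises a $p$-subgroup $V$, then $V=C_V(T)\times[V,T]$, and $W\cap[V,T]=[W,T]$ for every $T$-invariant $W\le V$.
\item If $P$ is a Sylow subgroup of $G$ and $N\trianglelefteq G$, then $P\cap N'=[P,\Nor_N(P)]$. In particular, $Z(G)\cap G'=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
These facts are standard. In (1) the order of $T/C_T(V)$ is prime to $p$, so \cite[Theorem 5.2.3]{Gor} applies to both $V$ and $W$. For (2), Burnside's fusion theorem and the focal subgroup theorem \cite[Chapter 7]{Gor} give $P\cap(PN)'=[P,\Nor_N(P)]$. The group $(PN)'/N'=[N/N',P]$ has order prime to $|P|$, so $P\cap(PN)'=P\cap N'$.
\end{proof}

For subgroups $X,Y$ that normalise each other, it is elementary that
\begin{equation}\label{eq:bal}
UX\cap UY=U(X\cap Y)\iff U\cap XY=(U\cap X)(U\cap Y).
\end{equation}
In particular, each instance of the balance condition involves only $U\cap V$.

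\begin{lemma}\label{lem:bal}
Let $U$ be balanced in the A-group $G$.
\begin{enumerate}
\item The preimage of $U$ under a homomorphism from an A-group is balanced. In particular, normal subgroups of A-groups are balanced.
\item If $N\trianglelefteq G$, then $UN'/N'$ is balanced in $G/N'$.
\item If $N_1,\dots,N_r\trianglelefteq G$, then $\bigcap_iUN_i'=U\bigl(\bigcap_iN_i'\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{lem:A}(1), $[V,T_1]\cap[V,T_2]=[[V,T_1],T_2]$, so this intersection is preserved by homomorphisms. Now take preimages in the defining equation. The trivial subgroup is balanced, which gives the second statement.

(2) Use bars for subgroups of $G/N'$, and let $\bar V,\bar T_1,\bar T_2$ be as in the definition, with $\bar V$ a $p$-group. Let $\tilde V$ be the preimage of $\bar V$. Choose a Sylow $p$-subgroup $V$ of $\tilde V$ containing one of $U\cap\tilde V$. Then $V$ maps onto $\bar V$ and $U\cap V$ maps onto $\bar U\cap\bar V$. Let $T_i$ consist of the elements of $\Nor_G(V)$ that act on $\bar V$ as some element of $\bar T_i$ does. Then $T_1$ and $T_2$ normalise each other, and by the Frattini argument $[V,T_i]$ maps onto $[\bar V,\bar T_i]$.

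Take a Sylow $p$-subgroup $P\ge V$ of $VN$. Lemma \ref{lem:A}(2), applied in $VN$, gives $[P,\Nor_N(P)]=P\cap N'=V\cap N'$. Hence $\Nor_N(P)\le T_i$, and
\[
V\cap N'=[V\cap N',\Nor_N(P)]\le[V,T_i].
\]
So $[V,T_i]$ is the full preimage of $[\bar V,\bar T_i]$ in $V$, and the equation for $V,T_1,T_2$ passes to the quotient.

(3) Put $X=\bigcap_{i<r}N_i'$ and $Y=N_r'$. By induction and \eqref{eq:bal}, it suffices to show that the group $(U\cap X)(U\cap Y)$ contains a Sylow $p$-subgroup of $U\cap XY$ for each $p$. Let $P$ be a Sylow subgroup of $G$ containing one. Put $T_i=\Nor_{N_i}(P)$ and $P_i=[P,T_i]=P\cap N_i'$. Any $u\in U\cap P\cap XY$ can be written as $vw^{-1}$ with $v\in P\cap X$ and $w\in P_r$. Thus $v\in UP_r$.

Let $i<r$ and $V=P\cap P_1\cap\dots\cap P_{i-1}$, and suppose that $v\in U(V\cap P_r)=U[V,T_r]$. As $v\in V\cap P_i=[V,T_i]$, balance gives $v\in U(V\cap P_i\cap P_r)$. Taking $i=1,\dots,r-1$ in turn, we obtain $v=u_1t$ with $u_1\in U$ and $t\in X\cap Y$. Then $u_1\in U\cap X$ and $u_1^{-1}u\in U\cap Y$.
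\end{proof}

Both of our positive results depend on showing that certain cosets have a common element. For an A-group $K$, put $K_0=K$ and
\[
K_j=\bigcap\{N'\mid N\trianglelefteq K,\ |K:N|\le j\}\qquad(j\ge1).
\]
Let $(C_i)_{i\in I}$ be a family in which $C_i$ is a right coset of a subgroup $U_i\le K$. For $J\subseteq I$ write $C_J=\bigcap_{i\in J}C_i$ and $U_J=\bigcap_{i\in J}U_i$. A \emph{character} of $N\le K$ is a homomorphism $N\to\mathbb Q/\mathbb Z$. It has \emph{width at most $w$} if it vanishes on $N\cap U_J$ for some $J$ with $|J|\le w$. Width is subadditive.

\begin{lemma}\label{lem:step}
Let $j,k,w\ge1$. For each $N\trianglelefteq K$ of index $j$, let $\mathcal H_N$ be a collection of subsets of $I$ of size at most $k$. Let $\Lambda_N$ be the group generated by the characters of $N$ that vanish on $N\cap U_J$ for some $J\in\mathcal H_N$, and suppose that all members of each $\Lambda_N$ have width at most $w$.

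If a coset $K_{j-1}g_0$ meets $C_J$ whenever $|J|\le j(3w+k)$, then it contains an element $g$ such that
\begin{enumerate}
\item $N'g$ meets $C_J$ for all $N$ of index $j$ and all $J\in\mathcal H_N$, and
\item $K_jg$ meets $C_J$ whenever $|J|\le k$, $J$ lies in every $\mathcal H_N$, and $U_J$ is balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $R=K_{j-1}$, and first fix $N$. The set $Rg_0$ is a union of at most $j$ cosets of $R\cap N$. One of these, say $(R\cap N)g_1$, meets every $C_J$ with $|J|\le3w+k$; otherwise the union of one offending $J$ for each coset contradicts the hypothesis.

For $\lambda\in\Lambda_N$ choose a set $J_\lambda$ witnessing its width. Put $\beta(\lambda)=\lambda(r)$, where $r\in R\cap N$ is any element with $rg_1\in C_{J_\lambda}$; the choice of $r$ does not matter. A single $r$ can be used for $\lambda$, $\mu$ and $\lambda+\mu$, so $\beta$ is additive. It also vanishes on those $\lambda$ that vanish on $R\cap N$. By duality for finite abelian groups, there is $r_0\in R\cap N$ with $\beta(\lambda)=\lambda(r_0)$ for all $\lambda$. Put $g_N=r_0g_1$.

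Let $J\in\mathcal H_N$, and take $r\in R\cap N$ with $rg_1\in C_J$. If $\lambda$ vanishes on $N\cap U_J$, then comparison with an element of $(R\cap N)g_1\cap C_{J\cup J_\lambda}$ gives $\lambda(r)=\lambda(r_0)$. Hence $rr_0^{-1}\in(N\cap U_J)N'$, and $N'g_N$ meets $C_J$.

To obtain (1) we need $g\in Rg_0$ with $N'g=N'g_N$ for all $N$. So it suffices that $R\to\prod_NR/(R\cap N')$ be surjective. We claim that each chief factor of $K$ between $R\cap N'$ and $R$ has centraliser $N$. Note that $R\le L'$ for every normal subgroup $L>N$. If $R\not\le N$, it follows that $RN/N$ is perfect and is the least nontrivial normal subgroup of $K/N$, so its centraliser is $N$. The remaining factors occur in $W=(R\cap N)N'/N'$, and are centralised by $N$. If one had centraliser $L>N$, then Lemma \ref{lem:A}(1) would give a nontrivial element of $W\le(L/N')'$ central in $L/N'$, contrary to Lemma \ref{lem:A}(2). This proves the claim. Now put $Y_N=R\cap\bigcap_{L\ne N}L'$, where $L$ ranges over the normal subgroups of index $j$. By the claim, $R/Y_N$ and $R/(R\cap N')$ have no chief factor of $K$ in common. Thus $R=Y_N(R\cap N')$ for each $N$, and surjectivity follows.

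For (2), let $C_J=U_Jc$. Then $gc^{-1}\in U_JN'$ for every normal $N$ of index $j$ by (1), and for every normal $N$ of smaller index because $R\le N'$. By Lemma \ref{lem:bal}(3), $gc^{-1}\in U_JK_j$.
\end{proof}

\section{Obstructions to dualisability}

In this section $S$ is a finite semigroup that is not IND. We show that $S$ or its opposite is right admissible.

\begin{lemma}\label{lem:X}
Suppose that $S$ satisfies $x^2\approx x^{\omega+2}$ and that its regular elements are group elements. If $xy$ is regular, then $xy=x^{\omega+1}y$.
\end{lemma}
\begin{proof}
Put $s=xy$ and suppose that $s\ne x^\omega s$. The $\mathcal J$-class $J$ of $s$ consists of group elements, so is a subsemigroup. Replacing $y$ by $ys^\omega$, we may assume that $y\in J$. Since $s^\omega x\in J$, the products $(s^\omega x)(x^is^\omega)$ show inductively that $x^is^\omega\in J$ for all $i$. So $x^\omega s\in J$. The elements $s$ and $x^\omega s$ are not $\mathcal R$-related, as only the second is fixed by $x^\omega$ on the left.

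Apply Theorem \ref{thm:plane} with $(\mathsf a,\mathsf b,\mathsf c,\mathsf d,\mathsf e,\mathsf f)=(x,x^{\omega+1},y,x^\omega y,s,x^\omega s)$. The ghost must be a product of generators, and there are at least two factors. Comparing $\infty$ with a point common to the first two lines, we find $p\in\{xx,xy,yx,yy\}$ with $s,x^\omega s\in pS^1$. If $p=xx$, then $x^\omega s=s$. Otherwise $p\in J$, and so $s\mathrel{\mathcal R}p\mathrel{\mathcal R}x^\omega s$. Both are contradictions.
\end{proof}

The case division in the next proof goes back to Golubov and Sapir \cite{GS}.

\begin{prop}\label{prop:L1}
Either $S$ or its opposite satisfies \eqref{L1}.
\end{prop}
\begin{proof}
Take the free semigroup on $x,y$ in the variety of $S$, and factor by the ideal of products of length $3$. By Theorem \ref{thm:known} the quotient is null, so $S$ satisfies $xy\approx w(x,y)$ for a word $w$ of length at least $3$. In particular it satisfies $x^2\approx x^{\omega+2}$. If $w$ is $xy^m$ or $x^my$ we are done, so assume otherwise.

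Let $e$ be idempotent. If $u\in eSe$, then $u=w(u,e)=w(e,u)$, so $u=u^m$ for some $m\ge2$. If $u\in Se$, then $u=w(u,e)$. Here either $w$ begins with $y$ and $u\in eSe$, or $w$ begins with $x$ and $u=u^m$ for some $m\ge2$. So $Se$ consists of group elements, and by symmetry so does $eS$. Each $s\in SS$ can be written as an arbitrarily long product, and hence as $uev$ with $e$ idempotent. Then $s=(ue)^\omega s$ is a group element. Now \eqref{L1} follows from the left--right dual of Lemma \ref{lem:X}.
\end{proof}

\begin{prop}\label{prop:nec}
If $S$ satisfies \eqref{L1}, then $S$ is right admissible.
\end{prop}
\begin{proof}
Subgroups of $S$ are A-groups by Theorem \ref{thm:known}. We treat the other conditions in turn.

\smallskip
\emph{Law \eqref{L2}.} By Lemma \ref{lem:basic}(1), the regular elements form a completely regular subsemigroup $T$. By Theorem \ref{thm:known}, its local submonoids are Clifford and its $\mathcal J$-classes are rectangular groups. Thus $T$ is a strong semilattice of rectangular groups \cite[Theorem IV.1.6]{PR}. It therefore satisfies each law of rectangular groups that has the same variables on both sides, including \eqref{L2}.

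We claim that $xe=xf$ whenever $x\in S$ and $e,f$ are $\mathcal L$-related idempotents. If $xe$ and $xf$ are regular, then Lemma \ref{lem:X} gives
\[
xe=\rho(x)efe=\rho(x)fee=xf.
\]
So suppose that $xe$ is nonregular and differs from $xf$. Apply Theorem \ref{thm:plane} with $(\mathsf a,\mathsf b,\mathsf c,\mathsf d,\mathsf e,\mathsf f)=(x,xf,e,f,xe,xf)$, and write the ghost as a product of generators. Its value at $\infty$ is nonregular. By Lemma \ref{lem:basic}(1), the first factor is therefore of the first kind and all others are of the second kind. Generators of the second kind form a left zero semigroup, so two factors suffice. But then the value at $\infty$ is repeated at some point of the plane. This contradiction proves the claim.

Now let $e$ be idempotent and $z,t\in T$, and put $p=ezt$ and $q=zet$. The laws of $T$ give $p^\omega\mathrel{\mathcal L}q^\omega$ and $q=q^\omega p$. Hence $xq=xq^\omega p=xp^\omega p=xp$. By \eqref{L1}, this extends to all $z,t\in S$.

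\smallskip
\emph{Law \eqref{L3}.} Suppose that $xe=xf$ and $xte\ne xtf$, with $e,f$ idempotent. Replacing $x,e,f$ by $xe,efe,ef$, we may assume that $x=xe=xf$, $ef=f$ and $fe=e$. Put $y=ete$ and $a=xy$, so that $ae=a\ne af$. The set
\[
A=\{s\in S^{\mathbb N}\mid s(i)f=s(i)\text{ for some }i\}
\]
is a left ideal of $S^{\mathbb N}$. Let $a_i\in A$ be $af$ at $i$ and $a$ elsewhere. The ghost of $A_0=\{a_i\mid i\in\mathbb N\}$ is the constant tuple $a$, which is not in $A$.

Let $\theta$ be a congruence on $A$ of index at most $n$. Suppose that $a_{i_0},\dots,a_{i_n}$ are distinct members of one class and $a_{j_0},\dots,a_{j_n}$ of another. Let $x_r\in A$ be $x$ at $i_r,j_r$ and $a$ elsewhere. We may assume that $x_0\mathrel\theta x_1$. For $l\in\{i_0,j_0\}$, let $t_l\in A$ be $f$ at $l$, $y$ at $i_1,j_1$, and $e$ elsewhere. Then
\[
a_{i_0}=x_1t_{i_0}\mathrel\theta x_0t_{i_0}=x_0t_{j_0}\mathrel\theta x_1t_{j_0}=a_{j_0}.
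\]
So there is only one class with more than $n$ elements, and Lemma \ref{lem:ghost}(2) gives a contradiction.

\smallskip
\emph{Balance.} No power of $S$ is IND, so it suffices to treat a stabiliser $U=\St_G(b)$ in $S$ itself. Suppose that balance fails at $V,T_1,T_2$, and put $V_i=[V,T_i]$. Then there are $x\in V_1$ and $y\in V_2$ with
\[
bx=by\notin b(V_1\cap V_2).
\]
As $U$ is not normal, $b$ is nonregular. We use a version of the familiar parity argument on a grid.

Let $\Omega=\mathbb N\times\mathbb N$. Let $W\le V^\Omega$ consist of the finitely supported arrays in which each row has product in $V_2$ and each column has product in $V_1$. Let $\Gamma\le G^\Omega$ be generated by the arrays that take a constant value from $T_1$ on one row, or a constant value from $T_2$ on one column, and are $1=1_G$ elsewhere. Conjugation by $T_i$ preserves $V_1$ and $V_2$ and is trivial on $V/V_i$, so $\Gamma$ normalises $W$. Thus
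\[
K=\{(w\gamma,\gamma)\mid w\in W,\ \gamma\in\Gamma\}
\]
is a subgroup of $S^\Omega\times S^\Omega$. For $v\in V$ and a cell $c$, let $v_c$ be $v$ at $c$ and $1$ elsewhere. Underlining constant tuples, put $a_c=(\underline b\,x_c,\underline1)=(\underline b\,y_c,\underline1)$. Let $A$ be generated by $K$ and all $a_c$, and let $A_0=\{a_{(i,i)}\mid i\in\mathbb N\}$.

Suppose that the ghost $(\underline b,\underline1)$ is in $A$. By Lemma \ref{lem:basic}(1) it lies in some $a_cK$, as every other product has a regular entry in its first component. So there is $w\in W$ such that all entries of $x_cw$ lie in $U$. The product $u\in U$ of these entries lies in $V_1$, as is seen by columns, and in $xV_2$, as is seen by rows. Then $u^{-1}x\in V_1\cap V_2$ and $bx=bu^{-1}x$, a contradiction.

Let $\theta$ be a congruence on $A$ of index at most $n$. Each row determines a homomorphism $T_1\to K/\theta$. Call a row \emph{good} if another row determines the same one; at most $n^{|G|}$ rows are not good. Let $c,d$ be cells of a good row. For $v\in V_1$, the element $(v_c^{-1}v_d,\underline1)$ of $K$ commutes with the copies of $T_1$ on the other rows, and hence, modulo $\theta$, with the copy on its own row. As $V_1=[V_1,T_1]$, all of these elements are trivial modulo $\theta$. Taking $v=x$ gives $a_c\mathrel\theta a_d$. The same argument applies to columns, using $T_2$ and $y$. So $a_{(i,i)}\mathrel\theta a_{(i,j)}\mathrel\theta a_{(j,j)}$ whenever row $i$ and column $j$ are good. All but at most $2n^{|G|}$ members of $A_0$ thus lie in one class, and Lemma \ref{lem:ghost}(2) gives a contradiction.
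\end{proof}

\section{Reduction to a single orbit}

We now show that the three laws reduce duality to a question about cosets.

\begin{prop}\label{prop:orbit}
Let the finite semigroup $M$ satisfy \eqref{L1}--\eqref{L3}, let $A\in\ISP(M)$ be finite, and let $\alpha\colon\hom(A,M)\to M$ be $(k+12)$-local. Then either $\alpha$ is an evaluation, or there are a base $(b,f)$ of $A$ and a homomorphism $h_*\colon A\to M$ such that
\begin{enumerate}
\item $bH_f$ meets $F_h$ for every $h\colon A\to M^k$, and
\item $h_*(by^\omega f)\ne h_*(b)$ for $y\notin\Phi_f$, and $h_*(b)$ is nonregular if $b$ is.
\end{enumerate}
\end{prop}
\begin{proof}
Say that a subset of $A$ has \emph{weight $r$} if it is a union of kernel classes of some homomorphism $A\to M^r$, and is \emph{$r$-large} if it contains $F_h$ for some $h\colon A\to M^r$. If a set has weight $r$, then it or its complement is $r$-large. Sets that are respectively $r_1$-large, $r_2$-large, \dots\ have a common point when $\sum r_i\le k+12$. This gives two principles for $r\le4$.
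\begin{itemize}
\item If the intersection of two $r$-large sets has weight $r$, then it is $r$-large.
\item If an $r$-large set is partitioned so that every union of parts has weight $r$, then some part is $r$-large. (Consider a minimal $r$-large union of parts.)
\end{itemize}

\emph{Every filter has weight $1$.} Indeed, if $y\notin\Phi_e$, then a homomorphism separating $e$ from $ey^\omega e$ yields a two-element subsemilattice of $M$. The characteristic function of $\Phi_e$ is a homomorphism into it.

\emph{Every union of fibres of the map $y\mapsto ey^\omega$ on $\Phi_e$ has weight $2$.} This map is a homomorphism onto a right zero semigroup $R$, which we may assume is nontrivial. Let $o$ be an idempotent in the minimum ideal of $A$, so that $\Phi_o=A$. If $r\mapsto or$ is injective on $R$, then $ey^\omega$ is determined by $oey^\omega=oy^\omega$. Now $y\mapsto oy^\omega$ maps all of $A$ homomorphically to a right zero semigroup, and $M$ has a two-element right zero subsemigroup. Any map between right zero semigroups is a homomorphism, so the assertion follows. Otherwise there are $r_1\ne r_2$ in $R$ with $or_1=or_2$, and $eor_1$ acts as a zero on $r_1$ and $r_2$. Then $M$ contains a two-element right zero semigroup with zero adjoined. We may send the fibres arbitrarily to its nonzero elements, and the rest of $A$ to its zero. As the idempotents of $A$ form a normal band, the symmetric statement for $y\mapsto y^\omega e$ also holds.

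\smallskip
\emph{Case 1: all values of $\alpha$ are regular.} By the first principle there is a least $1$-large filter $\Phi_e$. By the second, there is a $4$-large set $Z\subseteq\Phi_e$ on which $y^\omega e$ and $ey^\omega$ are constant. So $f=y^\omega ey^\omega$ is independent of $y\in Z$, and $\Phi_f=\Phi_e$.

Let $h\colon A\to M^k$ and $y\in Z\cap F_h$. The filter $h^{-1}(\Phi_{h(y)^\omega})$ contains $F_h$, so its complement is not $1$-large. Hence it is $1$-large and contains $e$. Thus $h(f)=h(y)^\omega$, and $h(fyf)=h(y)$ since $h(y)$ is regular. As $fyf\in H_f$, the base $(f,f)$ satisfies (1). For $h_*$, take a homomorphism witnessing that $\Phi_f$ has weight $1$.

\smallskip
\emph{Case 2: some $m=\alpha(h_0)$ is nonregular.} The cone $X_0=h_0^{-1}(X_m)$ is $1$-large. We first show that every nonempty cone $X\subseteq X_0$ has weight $1$. Let $\Phi$ be its filter. If $m\in MM$, choose a base $(m,e)$ and define
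\[
\xi(x)=h_0(x)e,\qquad
\sigma(y)=\begin{cases}\rho(h_0(y))\,e&\text{if }y\in\Phi,\\ \rho(h_0(y))\,m^\omega&\text{otherwise.}\end{cases}
\]
Since $\xi(x)\in mH_e$ and $\xi(x)^\omega=m^\omega=m^\omega e$, Lemma \ref{lem:glue} applies. If $m\notin MM$, then $\Phi=\varnothing$ and the same definitions work with $e$ omitted. In both cases we obtain $h_X\colon A\to M$ whose values are nonregular exactly on $X$.

Now let $X$ be the least $1$-large cone in $X_0$, and let $\Phi$ be its filter. Every subset of $X\setminus AA$ is a cone. So if $X\setminus AA$ is $1$-large, then some singleton is $1$-large and $\alpha$ is an evaluation. We may therefore assume that $X\cap AA$, which has weight $2$, is $2$-large. In particular, $\Phi=\Phi_f$ for some idempotent $f$. Partition $X$ according to the orbit $xfH_f$. Unions of parts are cones, so by minimality there is only one part. Thus $Xf=bH_f$ for some $b=bf\in X$.

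For $x\in X\cap AA$ choose an idempotent $e_x$ with $xe_x=x$, necessarily in $\Phi$, and put $c(x)=be_x$. As $b\in xA$, law \eqref{L3} shows that $c(x)$ is independent of the choice. We claim that $c^{-1}(Y)$ has weight $4$ for every $Y\subseteq A$.

Suppose first that $b^\omega e$ determines $be$ for idempotents $e\in\Phi$. For $x\in X\cap AA$ we have $x\in\Phi_{b^\omega}$ and
\[
b^\omega x^\omega=x^\omega fx^\omega e_x=b^\omega e_x.
\]
So $c^{-1}(Y)$ is the intersection of $X\cap AA$ with a union of fibres of $y\mapsto b^\omega y^\omega$, and the claim holds.

Otherwise there are idempotents $e_1,e_2\in\Phi$ with $be_1\ne be_2$ and $b^\omega e_1=b^\omega e_2=:z$. Put $\xi(x)=xfe_1$ on $c^{-1}(Y)$ and $\xi(x)=xfe_2$ on the rest of $X$. Put $\sigma(y)=\rho(y)f\chi(y)$, where
\[
\chi(y)=\begin{cases}e_1&\text{if }y\in\Phi\text{ and }by^\omega\in Y,\\ e_2&\text{if }y\in\Phi\text{ and }by^\omega\notin Y,\\ z&\text{if }y\notin\Phi.\end{cases}
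\]
We have $f\chi(x)\chi(y)=f\chi(xy)$, so $\sigma$ is a homomorphism. For $x\in X$ we have $\rho\xi(x)=\rho(x)fz$, and $c(xy)=by^\omega$ when $y\in\Phi$. When $y\notin\Phi$, the product $\xi(x)\sigma(y)$ lies in $bAbA$ and is regular. Thus Lemma \ref{lem:glue} gives an endomorphism $\varepsilon$ of $A$. Choose $h_1\colon A\to M$ separating $be_1$ from $be_2$. By \eqref{L3} in $M$, it separates $bge_1$ from $bge_2$ for every $g\in H_f$. As $bge_2e_1=bge_1$, an element $x\in X$ lies in $c^{-1}(Y)$ exactly when $h_1\varepsilon(x)\,h_1(e_1)=h_1\varepsilon(x)$. This proves the claim.

By the second principle, some fibre $Z=c^{-1}(be)$, with $e\in\Phi$ idempotent, is $4$-large. Since $be\in X$ and $\Phi_{fe}=\Phi$, the pair $(be,fe)$ is a base, and (2) holds for it with $h_*=h_X$.

To prove (1) for this base, append $h_0$ to a given $h\colon A\to M^k$. Then $h^{-1}(X_{\alpha(h)})$ is a cone in $X_0$ containing $F_h$. It is therefore $1$-large and contains $X$. Take $x\in Z\cap F_h$ and write $xf=bg$. Since $xf\in X$, we have $h(x)=h(xf)t$ for some $t\in M^{k+1}$. Hence
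\[
h(x)=h(xf)\,t\,h(e_x)=h(xf)\,t\,h(f)h(e_x)=h(xfe_x).
\]
As $be_x=be$, law \eqref{L3} gives $xfe_x=bge=(be)(ge)$, and $ge\in H_{fe}$.
\end{proof}

In the situation of Proposition \ref{prop:orbit} we put $K=H_f$ and
\begin{equation}\label{eq:cosets}
U_h=\{g\in K\mid h(bg)=h(b)\},\qquad C_h=\{g\in K\mid h(bg)=\alpha(h)\}.
\end{equation}
For $h\in\hom(A,M)$ the set $C_h$ is a right coset of $U_h$, and any $k$ of these cosets meet. If they all have a common element $g$, then $\alpha$ is evaluation at $bg$.

\section{Inherently nondualisable semigroups}

We now enlarge a right admissible semigroup to a dualisable one, beginning with its stabilisers.

A \emph{pair} $(G,U)$ consists of an A-group and a subgroup. Its \emph{subpairs} are the pairs $(H,U\cap H)$ with $H\le G$, and products are formed componentwise. A \emph{morphism} $(K,K_*)\to(G,U)$ is a homomorphism $\psi$ with $\psi(K_*)\le U$; we write $U_\psi=\psi^{-1}(U)$. A finite set $\mathcal M$ of pairs is \emph{balanced} if $U$ is balanced in $G$ for every finite product $(G,U)$ of its members.

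An \emph{$\mathcal M$-system} on a pair $(K,K_*)$ assigns a right coset $C_\psi$ of $U_\psi$ to each morphism $\psi$ into a member of $\mathcal M$. Say that $\mathcal M$ has property $\mathrm P_j$, with constant $k$, if in every $\mathcal M$-system, each coset of $K_j$ that meets every intersection of $k$ of the $C_\psi$ meets the intersection of them all.

\begin{lemma}\label{lem:enlarge}
If $\mathcal M$ is balanced and has $\mathrm P_j$, where $j\ge1$, then some balanced finite set $\mathcal M^+\supseteq\mathcal M$ has $\mathrm P_{j-1}$. If $\mathcal M$ contains $(G,1)$ whenever it contains $(G,U)$, then the same can be arranged for $\mathcal M^+$.
\end{lemma}
\begin{proof}
Let $k$ be the constant for $\mathrm P_j$. For each subpair $(G,U)$ of a product of at most $k$ members of $\mathcal M$, and each $N\trianglelefteq G$ of index at most $j$, adjoin the \emph{new pair}
\[
(V\rtimes G,\ \bar U\rtimes U),\qquad\text{where } V=N/N'\text{ and }\bar U=(U\cap N)N'/N'.
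\]
The last assertion of the lemma is then clear. The new pair is the quotient of the subpair $\{(ng,g)\mid n\in N,\ g\in G\}$ of $(G,U)^2$ by $(N\times1)'$. This description is compatible with products, so $\mathcal M^+$ is balanced by Lemma \ref{lem:bal}(1) and (2).

Consider an $\mathcal M^+$-system on $(K,K_*)$, and call morphisms \emph{old} or \emph{new} according to their target. A new morphism has the form $\psi=(z,\psi_0)$. Here the coordinates of $\psi_0\colon K\to G$ form a set $J(\psi)$ of at most $k$ old morphisms, and $z\colon K\to V$ is a crossed homomorphism with $z(K_*)\subseteq\bar U$. Put $N_\psi=\psi_0^{-1}(N)$. This subgroup has index at most $j$, and $z$ restricts to a homomorphism on it.

For $L\trianglelefteq K$ of index $j$, let $\mathcal H_L$ consist of all sets of at most $k$ old morphisms, together with all $\{\psi\}$ with $\psi$ new and $N_\psi=L$. We bound the width of members of $\Lambda_L$ in terms of $\mathcal M$, $j$ and $k$.

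Call a character of $L$ \emph{special} if it is the restriction of $\mu z$, where $(z,\psi_0)$ is new, $\psi_0(L)\le N$, and $\mu$ is a character of $V$ vanishing on $\bar U$. Special characters have width at most $1$. If several of them share the same new pair, the same $\mu$ and the same induced map $K/L\to G/N$, then their sum is special, since the crossed homomorphisms can be added. There are boundedly many choices of these data, so all sums of special characters have bounded width.

Next consider characters $\lambda_i$ vanishing on $L\cap U_{J_i}$, where $J_i$ is a set of at most $k$ old morphisms. The members of $J_i$ combine to a surjective morphism $\varphi_i$ onto a subpair $(G,U)$ as above. On $L$ we have $\lambda_i=\mu\varphi_i$ for a character $\mu$ of $N=\varphi_i(L)$ vanishing on $U\cap N$. Sort the $\lambda_i$ into boundedly many classes according to $G,U,N,\mu$ and the induced map $K/L\to G/N$. If $\lambda_1$ and $\lambda_i$ lie in one class, then $z_i(g)=\varphi_i(g)\varphi_1(g)^{-1}N'$ defines a new morphism $(z_i,\varphi_1)$, which shows that $\lambda_i-\lambda_1$ is special. Multiples of $\lambda_1$ have width at most $k$. So $\sum\lambda_i$ has bounded width.

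Finally, if $\psi$ is new and $N_\psi=L$, then $L\cap U_\psi$ is the intersection of $L\cap U_{J(\psi)}$ with $L\cap z^{-1}(\bar U)$, and the latter contains $L'$. A character vanishing on $L\cap U_\psi$ is therefore the sum of a special character and one vanishing on $L\cap U_{J(\psi)}$. This gives the required bound $w$.

Suppose that a coset of $K_{j-1}$ meets all intersections of $j(3w+k)$ of the $C_\psi$, and take $g$ in it as in Lemma \ref{lem:step}. Then $K_jg$ meets every intersection of $k$ old cosets. By $\mathrm P_j$ it contains an element $g_1$ of all the old cosets. Let $\psi$ be new and put $L=N_\psi$. Then $L'g_1=L'g$ meets $C_\psi$: this holds by Lemma \ref{lem:step} if $L$ has index $j$, and because $K_{j-1}\le L'$ otherwise. Say $ng_1\in C_\psi$ with $n\in L'$. We have $C_\psi\subseteq C_{J(\psi)}$, since these cosets meet and $U_\psi\le U_{J(\psi)}$. Hence $n\in U_{J(\psi)}$. As $z(n)$ is trivial, $n\in U_\psi$, and so $g_1\in C_\psi$.
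\end{proof}

To return to semigroups we use the usual encoding of a group action. For a pair $(G,U)$, let $Z(G,U)$ be the disjoint union of $G$, the set of right cosets of $U$, and $\{0\}$. Elements of $G$ multiply as in $G$, we put $Ux\cdot g=Uxg$, and all other products are $0$. The only idempotents are $0$ and the right identity $1_G$, and \eqref{L1}--\eqref{L3} are immediate.

\begin{theorem}\label{thm:IND}
The following are equivalent for a finite semigroup $M$.
\begin{enumerate}
\item $M$ is not inherently nondualisable.
\item $M$ embeds in a dualisable finite semigroup.
\item $M$ or its opposite is right admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Propositions \ref{prop:L1} and \ref{prop:nec}. For the remaining implication we may assume that $M$ is right admissible. The pairs $(H_e,\St_{H_e}(m))$, with $e\in M$ idempotent and $m=me$, form a balanced set that includes each $(H_e,1)$. It has $\mathrm P_{|M|}$ with constant $1$, since every morphism into it kills $K_{|M|}$. By Lemma \ref{lem:enlarge}, it extends to a finite set $\mathcal M$ that has $\mathrm P_0$ and contains $(G,1)$ along with each $(G,U)$. Put
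\[
M^+=M\times\prod_{(G,U)\in\mathcal M}Z(G,U).
\]
This satisfies \eqref{L1}--\eqref{L3}. We regard each factor as a subsemigroup, by fixing idempotents in the other coordinates.

Let $k$ exceed both the constant for $\mathrm P_0$ and the number of factors. Let $A\in\ISP(M^+)$ be finite and let $\alpha$ be $(k+12)$-local. By Theorem \ref{thm:compact} and Proposition \ref{prop:orbit}, it suffices to find a common element of the cosets \eqref{eq:cosets}. By locality, we need only consider homomorphisms into the individual factors.

Each morphism $\psi\colon(K,\St_K(b))\to(G,U)\in\mathcal M$ yields a homomorphism $h_\psi\colon A\to Z(G,U)$, as follows. Let $\sigma(y)$ be $\psi(fyf)$ on $\Phi_f$ and $0$ elsewhere. If $b=f$, take $h_\psi=\sigma$. Otherwise apply Lemma \ref{lem:glue} to $X_b$, with $\xi(x)=U\psi(g)$ when $xf=bg$. In either case $U_{h_\psi}\le U_\psi$, so $C_{h_\psi}$ lies in a unique right coset $C_\psi$ of $U_\psi$. Any $k$ of these meet, so by $\mathrm P_0$ they have a common element $g$.

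Let $h$ map $A$ into a factor of $M^+$. Then either $U_h=K$ or $U_h=U_\psi$ for some morphism $\psi$ into $\mathcal M$. Indeed, for the factor $M$ we take the restriction of $h$ to $K$. For a factor $Z(G,U)$ we take this restriction as a morphism into $(G,1)$ if $h(b)\in G$, and a suitable conjugate of it as a morphism into $(G,U)$ if $h(b)$ is a coset. The cosets $C_h$ and $C_\psi$ meet, so they are equal. Hence $g\in C_h$.
\end{proof}

\section{Dualisable semigroups}\label{sec:dual}

Let $M$ be right admissible. A \emph{test} consists of a finite $B\in\ISP(M)$, a base $(b,f)$ of $B$, and a normal subgroup $N$ of $H_f$. Let $D$ be the Clifford monoid $fBf$, and let $D_N=N\cup(D\setminus H_f)$. This is a submonoid closed under conjugation by elements of $D$. A \emph{linearisation} of the test is a pair of homomorphisms $h\colon B\to M$ and $\eta\colon D_N\to M$ such that
\begin{itemize}
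\item $\eta$ has commutative image and agrees with $h$ on idempotents,
\item $\eta(dxd^{-1})=h(d)\eta(x)h(d^{-1})$ for all $d\in D$ and $x\in D_N$, and
\item $h(b)\eta(u)=h(b)$ for all $u\in\St_N(b)$.
\end{itemize}
These conditions force $h(b)\eta(n)=h(b)$ for $n\in\St_N(b)N'$. The test \emph{succeeds} if for every other $n\in N$ there is a linearisation with $h(b)\eta(n)\ne h(b)$. We call $M$ \emph{linearisable} if every test succeeds.

\begin{theorem}\label{thm:dual}
A right admissible semigroup is dualisable if and only if it is linearisable, and it is then dualised by an alter ego of finite type. Consequently, a finite semigroup is dualisable if and only if it or its opposite is right admissible and linearisable.
\end{theorem}
\begin{proof}
The second statement follows from the first and Theorem \ref{thm:IND}. Let $M$ be right admissible.

\smallskip
\emph{Necessity.} Suppose that a test fails at $n\in N\setminus\St_N(b)N'$. Let $\Gamma\le D^{\mathbb N}$ consist of the tuples $s$ such that $s$ is almost everywhere equal to some $d$, all $s(i)^\omega$ equal $d^\omega$, and, if $d\in H_f$, the elements $d^{-1}s(i)$ lie in $N$ and have product in $N'$. Let $A\le B^{\mathbb N}$ be generated by $\Gamma$ and the constant tuples.

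For $x\in D_N$ and a finite set $S\subseteq\mathbb N=\{0,1,\dots\}$, let $x_S$ be $x$ on $S$ and $x^\omega$ elsewhere. Tuples $x_S$ and $y_T$ commute when $S$ and $T$ are disjoint. Choose $q\ge2$ with $x^q=x^\omega$ on $B$, and disjoint sets $S_1,S_2,\dots$ of positive integers, each of size $q-1$. Then $x\mapsto x_{\{0\}\cup S_i}$ is a homomorphism $D_N\to\Gamma$. Put $a_i=\underline b\,n_{\{0\}\cup S_i}$ and $A_0=\{a_i\mid i\ge1\}$. The ghost is $\underline b\,n_{\{0\}}$.

Suppose that the ghost is a product of generators, and consider the eventual values of the factors. If $b=f$, these all lie in $\Phi_f$, and we multiply on both sides by $\underline f$. If $b$ is nonregular, then the first factor is a constant from $X_b$, the other eventual values lie in $\Phi_f$, and we multiply on the right by $\underline f$. In either case the ghost equals $\underline b\,s$ for a unit $s=(dn_i)_{i\in\mathbb N}$ of $\Gamma$, with eventual value $d$. Then $bd=b$, and $n_0n^{-1}$ and all $n_i$ with $i\ge1$ lie in $\St_N(b)$. Since $\prod n_i\in N'$, we get $n\in\St_N(b)N'$, a contradiction.

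Let $\varphi\colon A\to M$ be a homomorphism, and put $h(x)=\varphi(\underline x)$ and $\eta_i(x)=\varphi(x_{\{0\}\cup S_i})$. Suppose that $\ker\varphi$ has two classes on $A_0$ with more than $|M|^{|B|}$ elements. Choose $a_i\ne a_l$ in the first and $a_j\ne a_m$ in the second, with $\eta_i=\eta_l$ and $\eta_j=\eta_m$. Define
\[
\eta(x)=\eta_i(x)\eta_j(x^{-1})=\varphi(x_{S_i}x_{S_j}^{-1})=\varphi(x_{S_l}x_{S_m}^{-1}).
\]
The last two expressions show that the values of $\eta$ commute with each other and with those of $\eta_j$. Hence
\[
\eta(xy)=\eta_i(x)\eta(y)\eta_j(x^{-1})=\eta(x)\eta(y).
\]
The other requirements for $(h,\eta)$ to be a linearisation already hold coordinatewise in $A$. By the choice of $n$, we have $h(b)\eta(n)=h(b)$. So $\varphi(a_i)=h(b)\eta_i(n)=h(b)\eta_j(n)=\varphi(a_j)$, a contradiction. Embedding $B$ in a finite power of $M$, we conclude from Lemma \ref{lem:ghost}(1) that $M$ is nondualisable.

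\smallskip
\emph{Sufficiency.} Let $M$ be linearisable. Let $A$, $(b,f)$ and $h_*$ be as in Proposition \ref{prop:orbit}, and use the cosets \eqref{eq:cosets}, indexed by $\hom(A,M)$. Each $U_J$ is the preimage of a stabiliser in a power of $M$, so is balanced. We claim that there is a computable bound $w(k)$, depending only on $k$ and $|M|$, such that whenever $L\trianglelefteq K$ has index at most $|M|$, every sum of characters of $L$ of width at most $k$ has width at most $w(k)$.

Let $\lambda_i$ vanish on $L\cap U_{h_i}$, where $h_i\colon A\to M^{k+1}$ has $h_*$ as a coordinate. By Proposition \ref{prop:orbit}(2), $(h_i(b),h_i(f))$ is a base of $B=h_i(A)$, and $h_i$ maps nonunits of $fAf$ to nonunits of $D=h_i(fAf)$. Together with $N=h_i(L)$, this gives a test. On $L$ we have $\lambda_i=\mu h_i$, where $\mu$ is a character of $N$ vanishing on $\St_N(h_i(b))$. There are boundedly many possibilities for the test, for $\mu$ and for the induced map $K/L\to h_i(K)/N$. So it suffices to treat characters $\lambda_1,\dots,\lambda_r$ for which these data coincide. (Coordinates are sorted in a similar way in \cite[\S3]{KS}.)

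Taking a product of linearisations, we obtain $h\colon B\to M^{|B|}$ and $\eta\colon D_N\to M^{|B|}$ that satisfy the three conditions, and such that, for $n\in N$, $\eta(n)$ fixes $hh_1(b)$ only if $\mu(n)=0$. Put $\varphi=hh_1$. For $x\in fAf$, the element $\delta_i(x)=h_i(x)h_1(x)^{-1}$ lies in $D_N$, and
\[
\delta_i(xy)=\delta_i(x)\cdot h_1(x)\delta_i(y)h_1(x)^{-1}.
\]
The first two conditions on $\eta$ therefore show that
\[
\psi(x)=\eta\bigl(\delta_1(x)\cdots\delta_r(x)\bigr)\varphi(x)
\]
is a homomorphism on $fAf$. It agrees with $\varphi$ at $f$ and $fb$, where all $h_i$ agree. By the third condition, $\psi(u)$ fixes $\varphi(b)$ for $u\in\St_K(b)$. Let $\tilde\varphi$ be given by Lemma \ref{lem:twist}. If $x\in L\cap U_{\tilde\varphi}\cap U_{h_1}$, then $\psi(x)$ and $\varphi(x)$ both fix $\varphi(b)$, and $\lambda_1(x)=0$. Hence
\[
0=\mu\bigl(\delta_1(x)\cdots\delta_r(x)\bigr)=\sum_i\lambda_i(x)-r\lambda_1(x)=\sum_i\lambda_i(x).
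\]
So $\sum\lambda_i$ has width at most $|M|^{k+1}+k+1$, which proves the claim.

Put $k_{|M|}=1$ and $k_{j-1}=j(3w(k_j)+k_j)$, and let $\alpha$ be $(k_0+12)$-local. By Proposition \ref{prop:orbit}, we may assume that any $k_0$ of the cosets $C_h$ meet. By Lemma \ref{lem:step} and induction, for each $j\le|M|$ some coset of $K_j$ meets every intersection of $k_j$ of them. But $K_{|M|}=1$, since $K$ is a subgroup of a power of $M$. So the $C_h$ have a common element and $\alpha$ is an evaluation. Now apply Theorem \ref{thm:compact}.
\end{proof}

\begin{cor}\label{cor:decide}
Dualisability and inherent nondualisability are decidable properties of finite semigroups.
\end{cor}
\begin{proof}
Up to symmetry, we may assume that $M$ satisfies \eqref{L1}--\eqref{L3} and that its subgroups are A-groups, as otherwise it is IND. The sufficiency proof above uses balance and linearisability only within $M^{k_0+1}$, where $k_0$ is computable from $|M|$. These finitely many conditions are also necessary, by Proposition \ref{prop:nec} and Theorem \ref{thm:dual}. So dualisability is decidable.

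The new pairs and constants in Lemma \ref{lem:enlarge} can be computed whether or not $\mathcal M$ is balanced. Hence the semigroup $M^+$ in Theorem \ref{thm:IND} can be computed from $M$, and $M$ is IND if and only if $M^+$ is nondualisable.
\end{proof}

\section{Special classes and small examples}

\begin{cor}\label{cor:abelian}
Let $M$ be a finite semigroup whose subgroups are abelian. If $M$ or its opposite satisfies \eqref{L1}--\eqref{L3}, then $M$ is dualisable, and otherwise it is IND. In particular\textup{:}
\begin{enumerate}
\item a finite commutative semigroup is dualisable if and only if it satisfies $xy\approx xy^{\omega+1}$\textup{;}
\item a finite aperiodic semigroup is dualisable if and only if it or its opposite satisfies
\[
xy\approx xy^2,\qquad xyzt\approx xzyt,\qquad xy\approx xz\rightarrow xty\approx xtz.
\]
\end{enumerate}
\end{cor}
\begin{proof}
Assume the three laws. Balance is trivial in abelian groups. In any test the monoid $D$ is commutative, so every $h\colon B\to M$ forms a linearisation with its own restriction to $D_N$. Choosing $h$ to separate $bn$ from $b$ shows that the test succeeds. Now apply Theorems \ref{thm:IND} and \ref{thm:dual}. Commutativity implies \eqref{L2} and \eqref{L3}, while in the aperiodic case \eqref{L1} reads $xy\approx xy^\omega$.
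\end{proof}

\begin{cor}\label{cor:regular}
A finite regular semigroup is not IND if and only if it is a strong semilattice of rectangular groups and its subgroups are A-groups.
\end{cor}
\begin{proof}
Necessity was seen in the proof of Proposition \ref{prop:nec}, and is essentially in \cite{J15}. Conversely, such a semigroup satisfies \eqref{L1} and \eqref{L2}. It satisfies \eqref{L3} because $xty^\omega=xtx^\omega y^\omega$. All stabilisers in its powers are normal, and hence balanced.
\end{proof}

For Clifford semigroups only a few small tests are needed. Let $M$ be a finite Clifford semigroup that is not a group, and let $H$ be its minimum ideal. For a subgroup $G$ of $M$ put
\[
B_G=(G\times\{1\})\cup(H\times\{0\})\le M\times\{0,1\},
\]
where $\{0,1\}$ is the two-element semilattice. Then $B_G\in\ISP(M)$ is a monoid, whose group of units we identify with $G$. Together with the known classification for groups, the next result answers \cite[Problem 9.3]{J15}.

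\begin{cor}\label{cor:clifford}
The Clifford semigroup $M$ is dualisable if and only if its subgroups are A-groups and, for all subgroups $N\trianglelefteq G$ of $M$, the test given by $B_G$, the base $(1_G,1_G)$ and $N$ succeeds.
\end{cor}
\begin{proof}
By Corollary \ref{cor:regular} and Theorem \ref{thm:dual}, we need only show that these tests suffice. Take any test, with $B\le M^k$, base $(f,f)$ and $N\trianglelefteq H_f$. Let $Y$ be the normal subgroup of those $n\in N$ with $\pi(n)\in\pi(N)'$ for every projection $\pi$. If $P$ is a Sylow subgroup of $N$ and $T=\Nor_N(P)$, then $P=C_P(T)\times(P\cap N')$ by Lemma \ref{lem:A}. As $\pi(T)$ is the normaliser of $\pi(P)$ in $\pi(N)$, the same lemma gives $C_P(T)\cap Y=1$. Hence $Y=N'$.

So for $n\in N\setminus N'$ there is $\pi$ with $\pi(n)\notin\pi(N)'$. Put $G=\pi(H_f)$. Map $B$ to $B_G$ by $y\mapsto(\pi(fy),1)$ on $\Phi_f$ and $y\mapsto(\pi(y)1_H,0)$ elsewhere. Composing this homomorphism with a linearisation for $\pi(N)$ that detects $\pi(n)$ gives a linearisation that detects $n$.
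\end{proof}

These tests can fail. The next result shows that the condition on Sylow subgroups does not suffice for Clifford semigroups, and answers \cite[Problem 9.5]{J15} positively.

\begin{theorem}\label{thm:G1}
Let $M$ be obtained from a finite group $H$ by adjoining a new identity element. Then $M$ is dualisable if and only if $H$ is abelian, and $M$ is IND if and only if $H$ is not an A-group. In particular, $H=S_3$ gives a seven-element semigroup that is nondualisable but not IND.
\end{theorem}
\begin{proof}
By Corollaries \ref{cor:abelian}--\ref{cor:clifford}, it remains to find a failing test when $H$ is a nonabelian A-group. Take $1\ne n\in H'$ and $N=G=\langle n\rangle$. For any linearisation, $\eta(n,0)$ is idempotent because $\eta$ has commutative image. Now $\eta(n,0)$ is the product of $\eta(n,1)$ with the idempotent $\eta(1_H,0)$, and in $M$ this forces $\eta(n,1)$ to be idempotent. So no linearisation detects $n$.
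\end{proof}

We turn to \cite[Problem 9.4]{J15}, which has a negative answer. Let $P=\{e,a,0\}$ have $ee=e$ and $ae=a$ as its only nonzero products, and let $R=\{r,s\}$ be a right zero semigroup. That $P\times R$ generates a residually large variety follows from \cite{GS}; we include a direct argument.

\begin{theorem}\label{thm:RL}
The four-element subsemigroup $(P\times\{r\})\cup\{(0,s)\}$ of $P\times R$ is dualisable and generates a residually large variety.
\end{theorem}
\begin{proof}
Both $P$ and $R$ satisfy the laws in Corollary \ref{cor:abelian}(2), so the semigroup is dualisable. It contains copies of both, so generates the same variety as $P\times R$.

Let $I$ be a nonempty set and $\infty\notin I$. For $i\in I\cup\{\infty\}$, let $e_i,a_i\in P^{I\cup\{\infty\}}$ take the values $e,a$ respectively on $\{i,\infty\}$, and $0$ elsewhere. Together with $\underline0$ these form a subsemigroup $Q$. Identifying $(p,r)$ with $(p,s)$, for $p=\underline0$ and for each $p=a_i$ with $i\in I$, gives a congruence $\theta$ on $Q\times R$. Extend $\theta$ to a congruence that is maximal subject to separating $(a_\infty,r)$ from $(a_\infty,s)$. The quotient is subdirectly irreducible. If it identified $(a_i,r)$ with $(a_j,r)$ for distinct $i,j\in I$, then right multiplication by $(e_i,r)$ and $(e_i,s)$ would identify $(a_\infty,r)$ with $(a_\infty,s)$. So it has at least $|I|$ elements.
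\end{proof}

When $|I|=1$, the finite semigroup $(Q\times R)/\theta$ satisfies \eqref{L1} but fails \eqref{L3}, so it is IND by Proposition \ref{prop:nec}. Its product with $P\times R$ is then IND and generates the same variety as the dualisable semigroup $P\times R$. Thus no condition on the generated variety can characterise inherent nondualisability.

The balance condition is also not redundant. If $U$ is the diagonal subgroup of $A_3\times A_3$, then $Z(S_3\times S_3,U)$ satisfies the three laws and its subgroups are A-groups. It is nevertheless IND, since balance fails at $V=A_3\times A_3$ when $T_1$ and $T_2$ are the two factors $S_3$.

Two questions remain. The bounds behind Corollary \ref{cor:decide} are very large, and we have not considered full dualities.

\begin{problem}
What is the computational complexity of deciding whether a finite semigroup is dualisable?
\end{problem}

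\begin{problem}
Is every dualisable finite semigroup fully dualisable?
\end{problem}

\end{document}
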